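\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}

\title{Near-Optimal $(p,q)$-Theorems for Splitting Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-flat \emph{$\alpha$-splits} a finite set $P\subset\reals^d$ if every closed
half-space containing the flat holds at least $\alpha|P|$ points of $P$. Consider a
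family of point sets in which, out of any $p$ members, some $q\geq d+1$ are
$\alpha$-split by a common hyperplane. Portal and Rubin proved that boundedly many
hyperplanes $(\alpha-\eps)$-split the whole family, and asked whether the loss can be
avoided.

We show that it cannot, for any $\alpha\in(0,1/2]$ and for flats of any dimension
$1\leq k\leq d-1$. On the other hand, for hyperplanes the loss can be made relative: the
family can be $(1-\eps)\alpha$-split by a number of hyperplanes that is polynomial in
$1/\eps$ and independent of $\alpha$. For every $\alpha<1/2$, the optimal exponent of
$1/\eps$ tends to $2-2/d$ as $q$ grows. For flats of intermediate dimension we give upper
and lower bounds whose limiting exponents are both $2-\Theta(1/d)$.
\end{abstract}

\section{Introduction}

By a \emph{$k$-flat} we mean a $k$-dimensional affine subspace of $\reals^d$, where
$d\geq2$ throughout. A few point sets can always be divided evenly by one flat. The
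Ham-Sandwich Theorem \cite{ST} bisects $d$ sets with a hyperplane, and the Central
Transversal Theorem \cite{Dol,ZV} finds a $k$-flat that lies deep in each of $k+1$ sets.
For larger families some hypothesis is needed, and Portal and Rubin \cite{PR} recently
found a Helly-type condition that suffices if one allows several flats and a less
balanced split. In this paper we strengthen their theorems and study the trade-off
between the number of flats and the loss in balance.

\medskip
\noindent{\bf The $(p,q)$-theorems for convex sets.}
A family of sets has the \emph{$(p,q)$-property} if any $p$ of its members include $q$
with a common point. Alon and Kleitman \cite{AKl} proved that, for $p\geq q\geq d+1$, a
finite family of non-empty convex sets in $\reals^d$ with this property can be pierced by
a number of points that depends only on $p,q,d$. Alon and Kalai \cite{AKa} proved the
analogous statement for transversals by hyperplanes. For $k$-flats with
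$1\leq k\leq d-2$ the statement is false, however large $q$ is \cite{AKMM}.

\medskip
\noindent{\bf Splitting point sets with flats.}
The \emph{depth} of a flat $\tau$ with respect to a probability measure $\mu$ is
\[
 \depth_\mu(\tau)=\inf\{\mu(H)\mid H\supseteq\tau \text{ is a closed half-space}\}.
\]
It is enough to consider half-spaces whose boundary contains $\tau$. For a non-empty
finite set $P$, let $\mu_P$ be the uniform probability measure on $P$, and write
$\depth_P$ for $\depth_{\mu_P}$. The flat $\tau$ \emph{$\alpha$-splits} $P$ if
$\depth_P(\tau)\geq\alpha$. A collection of flats $\alpha$-splits a family $\cP$ of point
sets if each member of $\cP$ is $\alpha$-split by at least one of them.

\medskip
\noindent{\bf Definition.}
A finite family $\cP$ of at least $p$ finite point sets has the
\emph{$(p,q,\alpha)$-property} with respect to $k$-flats if each member is
$\alpha$-split by some $k$-flat, and any $p$ members include $q$ that are $\alpha$-split
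by a common $k$-flat.

\medskip
The first requirement corresponds to the non-emptiness of the convex sets, and is left
implicit in \cite{PR}. It holds automatically for hyperplanes, and whenever $p=q$.
Throughout, $D=(k+1)(d-k)$ denotes the dimension of the space of $k$-flats.

\begin{theorem}[Portal and Rubin \cite{PR}]\label{Thm:PR1}
Let $p\geq q\geq d+1$ and $0<\alpha\leq1/2$. A family with the $(p,q,\alpha)$-property
with respect to hyperplanes can be $\frac{\alpha}{2d+3}$-split by $C(p,q,d)$ hyperplanes.
\end{theorem}

\begin{theorem}[Portal and Rubin \cite{PR}]\label{Thm:PR2}
Let $0\leq k\leq d-1$, $p\geq q\geq D+1$ and $0<\eps<\alpha\leq1/2$. A family with the
$(p,q,\alpha)$-property with respect to $k$-flats can be $(\alpha-\eps)$-split by
$C(p,q,d,k,\eps)$ $k$-flats.
\end{theorem}

For hyperplanes, neither theorem contains the other. The first loses a factor of $2d+3$.
The second retains a fixed proportion of $\alpha$ only when $\eps$ is of the order of
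$\alpha$, and then the number of hyperplanes depends on $\alpha$. No estimate of the
dependence on $\eps$ is given in \cite{PR}. Its authors ask whether
Theorem~\ref{Thm:PR1} holds with no loss at all, and they expect that some loss is
unavoidable for $1\leq k\leq d-2$. For $k=0$ they observe that no loss is needed.

\medskip
\noindent{\bf Our results.}
All implicit constants depend only on $d$. The notation $\tO(\cdot)$ hides a factor of
$(p\log_2(2/\eps))^{O(1)}$; in statements that do not involve $p$, read $p=2$.

Our first theorem implies both Theorem~\ref{Thm:PR1} and the hyperplane case of
Theorem~\ref{Thm:PR2}.

\begin{theorem}\label{Thm:Hyper}
Let $p\geq q\geq d+1$, $0<\alpha\leq 1/2$ and $0<\eps<1$, and put
$\kappa=\frac{2d(d+1)}{q-d}$. Every family with the $(p,q,\alpha)$-property with respect
to hyperplanes in $\reals^d$ can be $(1-\eps)\alpha$-split by
\[
 \tO\left((1/\eps)^{2-\frac{2}{d+1}+\kappa}\right)
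\]
hyperplanes, a number that does not depend on $\alpha$. If $\alpha<1/2$, it can also be
$(1-\eps)\alpha$-split by
\[
 \tO\left((1-2\alpha)^{-d}\,(1/\eps)^{2-\frac{2}{d}+\kappa}\right)
\]
hyperplanes.
\end{theorem}

For $1\leq k\leq d-2$ no bound with a relative loss can be independent of $\alpha$; see
Section~\ref{Sec:Conclude}. For these flats we obtain an explicit form of
Theorem~\ref{Thm:PR2}.

\begin{theorem}\label{Thm:Flats}
Let $0\leq k\leq d-1$, $p\geq q\geq D+1$ and $0<\eps<\alpha\leq1/2$. Every family with
the $(p,q,\alpha)$-property with respect to $k$-flats in $\reals^d$ can be
$(\alpha-\eps)$-split by
\[
 \tO\left((1/\eps)^{2-\frac{2}{d+1}+\frac{2(d-k)D}{q-D}}\right)
\]
$k$-flats.
\end{theorem}

Our third theorem shows that polynomial growth is necessary for every $k\geq1$.

\begin{theorem}\label{Thm:Lower}
Let $1\leq k\leq d-1$, and put
\[
 \lambda=\max\left\{2-\frac{2}{k+1},\ 2-\frac{10}{d-k+4}\right\}\ \geq\ 2-\frac{12}{d+5}.
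\]
For all $q\geq1$, $0<\alpha\leq1/2$ and $0<\eps<1$ there are arbitrarily large finite
families of finite point sets in $\reals^d$ in which every $q$ members are
$\alpha$-split by a common $k$-flat, while $\Omega\big((1/\eps)^{\lambda}/q\big)$
$k$-flats are needed to $(1-\eps)\alpha$-split the family.
\end{theorem}

Letting $\eps\to0$ answers the question of Portal and Rubin in the negative, and confirms
their expectation for intermediate $k$. Thus a lossless $(p,q)$-theorem exists only for
$k=0$.

For hyperplanes we have $\lambda=2-2/d$. Hence, for every fixed $\alpha<1/2$, the
exponent in Theorem~\ref{Thm:Hyper} is optimal up to the term $\kappa=O(1/q)$. For
$p=q=d+\lceil\log_2(2/\eps)\rceil$, the worst-case number of hyperplanes is
$(1/\eps)^{2-2/d}$ up to a polylogarithmic factor. For $1\leq k\leq d-2$ our bounds do not
match, but they place the optimal exponent between $2-\frac{12}{d+5}$ and
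$2-\frac{2}{d+1}+O(1/q)$.

\medskip
\noindent{\bf Removing the dependence on $\alpha$.}
We follow the scheme of Alon and Kleitman, which calls for a fractional Helly theorem and
a weak net theorem. Replacing each set by a small sample, as in \cite{PR}, is too
expensive for Theorem~\ref{Thm:Hyper}, because the sample must grow with $1/\alpha$. For
the fractional Helly theorem we instead use a few random blocks of about $1/\alpha$
points each, and a lexicographic argument whose cost depends only on the number of
blocks. For the weak nets we localize to a simplex in the dual space, over which only an
$O(\alpha)$ fraction of the points matters. Translating the hyperplanes to the boundary
of this simplex then saves one dimension, which gives the exponent $2-2/d$.

\medskip
\noindent{\bf Related work.}
The proof of Theorem~\ref{Thm:Flats} keeps the outline of \cite{PR}, which combines
$\eps$-approximations with Matou\v{s}ek's fractional Helly theorem \cite{Mat04}; only the
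estimates are new. Anderson \cite{And} proved a general $(p,q)$-theorem for real-valued
function classes, in which the threshold also drops by an additive amount.

Lexicographic extrema are a standard route to fractional Helly theorems
\cite[Section~8.1]{MatBook}. They yield exponents of the form $d/(q-d)$ in the work of
Keller and Smorodinsky \cite{KS} on unions of convex sets, which builds on \cite{KST}.
Our Lemma~\ref{Lem:Lex} is close in spirit to the treatment of hyperplanes in \cite{AKa},
and to Kovalev's bound \cite{Kov} on the number of components in the complement of a
union of convex sets. We apply it in the manner of a sample compression scheme \cite{LW}.
The link between samples of size $1/\alpha$ and caps of measure $\alpha$ is familiar from
random polytopes \cite{BL}, and simplicial partitions were used to construct weak nets by
Matou\v{s}ek and Wagner \cite{MW}.

The negative results closest to Theorem~\ref{Thm:Lower} are those of \cite{AKMM} and of
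Cheong, Goaoc and Holmsen \cite{CGH}. They concern transversals to convex sets and do not
apply to hyperplanes. Like them, we start from a fixed list of flats and construct sets
that are served by prescribed sublists. Our use of spherical harmonics is related to
Beck's method in discrepancy theory \cite{Beck}, and Lemma~\ref{Lem:Subspaces} uses
strict convexity as in Behrend's construction \cite{Beh}.

\medskip
\noindent{\bf Paper organization.}
Section~\ref{Sec:Prelim} collects the tools we need. Theorems~\ref{Thm:Hyper},
\ref{Thm:Flats} and~\ref{Thm:Lower} are proved in Sections~\ref{Sec:Hyper},
\ref{Sec:Flats} and~\ref{Sec:Lower}. Section~\ref{Sec:Conclude} shows that the hypothesis
$q\geq D+1$ is necessary, and lists the remaining gaps.

\section{Preliminaries}\label{Sec:Prelim}

\noindent{\bf Nets and approximations.}
The \emph{shatter function} $\pi(n)$ of a range space is the largest number of subsets
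that its ranges cut out of an $n$-element set. Its \emph{VC-dimension} is the largest $n$
with $\pi(n)=2^n$.

\begin{theorem}[{\cite{HW}; see \cite[Section~10.2]{MatBook}}]\label{Thm:Net}
Let $\nu$ be a finitely supported probability measure on a range space of VC-dimension at
most $v\geq1$, and let $0<\gamma\leq1$. Then some set of
$O(\frac v\gamma\log\frac2\gamma)$ elements, called a \emph{$\gamma$-net}, meets every
range of measure at least $\gamma$.
\end{theorem}

\begin{theorem}[Matou\v{s}ek, Welzl and Wernisch \cite{MWW}]\label{Thm:Approx}
Suppose that a range space on a finite set $P$ satisfies $\pi(n)=O(n^j)$, where
$1\leq j\leq d$ is an integer. For every $0<\eps<1$ there is a set $A\subseteq P$ of size
$\tO\big((1/\eps)^{2-2/(j+1)}\big)$, called an \emph{$\eps$-approximation}, such that
$|\mu_A(R)-\mu_P(R)|\leq\eps$ for every range $R$.
\end{theorem}

We bound shatter functions by counting sign patterns.

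\begin{theorem}[{see \cite[Section~6.2]{MatBook}}]\label{Thm:Signs}
Any $n$ real polynomials of degree at most $d$ in $v$ variables realize at most
$(O(n))^v$ sign patterns in $\{-,0,+\}^n$.
\end{theorem}

\noindent{\bf Simplicial partitions.}
Our simplices are closed and may have any dimension up to $d$. A hyperplane
\emph{crosses} a simplex if the simplex has vertices strictly on both of its sides.

\begin{theorem}[Matou\v{s}ek \cite{Mat92}]\label{Thm:Partition}
Let $\nu$ be a finitely supported probability measure on $\reals^d$, and let $r\geq2$.
Then $\nu$ is a sum of $O(r)$ non-zero measures $\nu_j$, each supported in a simplex
$\Delta_j$, so that for every hyperplane, the measures $\nu_j$ whose simplices it crosses
have total mass $O(r^{-1/d})$.
\end{theorem}

\begin{rem}
The theorem in \cite{Mat92} is stated for the uniform measure on a finite set. To obtain
this version, replace each atom of $\nu$ by a cluster of distinct points, of roughly
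proportional size. Clip the resulting simplices to a fixed box, triangulate them, and
pass to a convergent subsequence as the clusters shrink and their proportions tend to the
masses of the atoms. A hyperplane that crosses a limit simplex crosses all sufficiently
close simplices, so the bound persists.
\end{rem}

\noindent{\bf Weighted families.}
The next two lemmas are standard steps of the Alon--Kleitman scheme \cite{AKl}. The first
is linear programming duality.

\begin{lemma}\label{Lem:LP}
Let $R_1,\dots,R_n$ be sets. Suppose that for every probability distribution $w$ on $[n]$
there is an element $x$ with $w(\{i\mid x\in R_i\})\geq\gamma$. Then some finitely
supported probability measure $\nu$ satisfies $\nu(R_i)\geq\gamma$ for all $i$.
\end{lemma}

\begin{lemma}\label{Lem:Tuples}
Let $\cP$ have the $(p,q,\alpha)$-property with respect to $k$-flats, and let $w$ be a
probability distribution on $\cP$ whose weights are at most $p^{-2}$. Then $q$ members
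drawn independently from $w$ are $\alpha$-split by a common $k$-flat with probability at
least $p^{-q}/2$.
\end{lemma}

\begin{proof}
Draw $p$ members. With probability at least $1-\binom p2p^{-2}\geq1/2$ they are distinct,
and then one of the $\binom pq\leq p^q$ sets of $q$ draws has a common $\alpha$-splitting
flat. By symmetry, these sets all have the same probability of doing so.
\end{proof}

\noindent{\bf The hemispherical transform.}
Let $\omega$ be the uniform probability measure on the unit sphere $\sph$. For
$u\in\sph$, put $H_u=\{x\in\reals^d\mid u\cdot x\geq0\}$. The \emph{hemispherical
transform} of $\phi\in L^2(\omega)$ is the continuous function
$T\phi(u)=\int_{H_u}\phi\,d\omega$.

\begin{theorem}[see \cite{BRubin,GK}]\label{Thm:Hemi}
Every spherical harmonic of odd degree $\ell=2j+1$ is an eigenfunction of $T$, with
eigenvalue
\[
 t_\ell=c_d\,(-1)^j\,\frac{1\cdot3\cdots(2j-1)}{(d-1)(d+1)\cdots(d+2j-1)},
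\]
where $c_d>0$. In particular, $|t_\ell|=\Theta(\ell^{-d/2})$.
\end{theorem}

\section{Proof of Theorem \ref{Thm:Hyper}}\label{Sec:Hyper}

We describe a hyperplane by a non-constant affine function $h$ that vanishes on it. Its
two closed sides are $\{\sigma h\geq0\}$, for $\sigma\in\{-1,1\}$. The theorem rests on
the following two lemmas, and is deduced from them at the end of the section.

\begin{lemma}\label{Lem:Frac}
Let $\cP$ be as in Theorem~\ref{Thm:Hyper}. For every probability distribution $w$ on
$\cP$, some hyperplane $(1-\eps)\alpha$-splits members of total weight $\gamma$, where
$1/\gamma=\tO\big((1/\eps)^{2d/(q-d)}\big)$.
\end{lemma}

\begin{lemma}\label{Lem:Weak}
Let $0<\alpha<1/2$, $0<\eps<1$ and $0<\gamma\leq1$, and let $\nu$ be a finitely supported
probability measure on the hyperplanes in $\reals^d$. There is a set $Q$ of
\[
 \tO\left((1-2\alpha)^{-d}\,\gamma^{-d-1}\log(2/\gamma)\,(1/\eps)^{2-2/d}\right)
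\]
hyperplanes with the following property. If the $\alpha$-splitting hyperplanes of a
finite set $P$ have $\nu$-measure at least $\gamma$, then $P$ is $(1-\eps)\alpha$-split
by a member of $Q$.
\end{lemma}

For Lemma~\ref{Lem:Frac} we need to move a hyperplane to a canonical position without
losing any of the sets that its sides meet. The number of canonical positions must not
depend on the sizes of these sets.

\begin{lemma}\label{Lem:Lex}
To every collection $\cB$ of at most $d$ non-empty finite subsets of $\reals^d$ one can
assign a set $L(\cB)$ of $O(1)$ non-zero affine functions, so that the following holds.
For every finite collection $\cK$ of non-empty finite sets and every non-zero affine
function $h$, there are $\cB\subseteq\cK$ with $|\cB|\leq d$, and $h'\in L(\cB)$, such
that for both signs $\sigma$, each $K\in\cK$ that meets $\{\sigma h\geq0\}$ also meets
$\{\sigma h'\geq0\}$.
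\end{lemma}

\begin{proof}
Identify affine functions with their coefficient vectors in $\reals^{d+1}$, ordered
lexicographically. Each facet $\Phi$ of the cube $[-1,1]^{d+1}$ is defined by $2d$ linear
inequalities within the $d$-dimensional space $\aff\Phi$. The \emph{reverse} of an
inequality is obtained by exchanging $\geq$ and $\leq$.

Given $\cB$, choose a facet $\Phi$, some of its $2d$ inequalities, and a set
$J\subseteq\cB\times\{-1,1\}$. Consider the functions $g\in\aff\Phi$ that satisfy the
reverses of the chosen inequalities, together with
\begin{equation}\label{Eq:Reverse}
 \max_{x\in K}\sigma g(x)\leq0\qquad\text{for all }(K,\sigma)\in J.
\end{equation}
If there is a smallest such $g$, put it in $L(\cB)$. This gives
$|L(\cB)|\leq(2d+2)2^{4d}$.

Now let $\cK$ and $h$ be given. After a positive scaling, $h$ lies in a facet $\Phi$. Let
$I$ be the set of pairs $(K,\sigma)$ such that $K\in\cK$ meets $\{\sigma h\geq0\}$. The
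set
\[
 X=\Big\{g\in\Phi\ \Big|\ \max_{x\in K}\sigma g(x)\geq0\text{ for all }(K,\sigma)\in I\Big\}
\]
is compact and contains $h$. Let $h'$ be its largest element. It remains to find $\cB$
with $h'\in L(\cB)$.

For each $(K,\sigma)\in I$, let $x_{K,\sigma}$ maximize $\sigma h'$ over $K$. The linear
inequalities $\sigma g(x_{K,\sigma})\geq0$ and the $2d$ inequalities of $\Phi$ define a
polytope $Y\subseteq\aff\Phi$ with $h'\in Y\subseteq X$. Thus $Y$ is disjoint from the
convex set $G$ of all elements of $\aff\Phi$ that are larger than $h'$. By Helly's
theorem, at most $d$ of these inequalities already have no common solution in $G$. We may
discard those that are not tight at $h'$. Indeed, if some $g\in G$ satisfied the tight
ones, then the points of the segment $(h',g]\subseteq G$ close to $h'$ would satisfy them
all.

So $h'$ is the largest solution of at most $d$ inequalities, all tight at $h'$. The
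reflection $g\mapsto2h'-g$ reverses both these inequalities and the order. Hence $h'$ is
the smallest solution of their reverses. Finally, replace each reversed inequality of the
form $\sigma g(x_{K,\sigma})\leq0$ by the stronger condition
$\max_{x\in K}\sigma g(x)\leq0$. The function $h'$ satisfies it, because
$\max_{x\in K}\sigma h'(x)=\sigma h'(x_{K,\sigma})=0$. Therefore $h'$ is still the
smallest solution. The conditions now have the form \eqref{Eq:Reverse} and involve at
most $d$ sets $K$, which we take as $\cB$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Frac}]
Let $\gamma$ be the largest total weight of members that are $(1-\eps)\alpha$-split by
one hyperplane. We may assume that $\gamma\leq p^{-2}$. Every member has weight at most
$\gamma$, so Lemma~\ref{Lem:Tuples} applies.

Put $t=\lfloor1/(2\alpha)\rfloor\geq1/(4\alpha)$. A \emph{block} of a set $P$ consists of
$t$ independent uniformly random points of $P$. It meets a half-space $H$ with
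probability $f(\mu_P(H))$, where $f(y)=1-(1-y)^t$ is increasing on $[0,1]$. For
$0\leq y\leq\alpha$ we have $f'(y)\geq t(1-t\alpha)\geq1/(8\alpha)$, and so
\[
 f(\alpha)-f((1-\eps)\alpha)\geq\eps/8.
\]
A \emph{sketch} of $P$ is a sequence of $m$ independent blocks, where $m$ is chosen
below. It \emph{accepts} a non-zero affine function $h$ if each of $\{h\geq0\}$ and
$\{h\leq0\}$ meets at least $(f(\alpha)-\eps/16)m$ of its blocks. This threshold is
positive, so constant functions are never accepted. Put $\xi=2\exp(-\eps^2m/128)$. For a
fixed hyperplane $h$, Hoeffding's inequality gives the following.
\begin{itemize}
\item[(i)] If $h$ $\alpha$-splits $P$, it is accepted with probability at least $1-\xi$.
\item[(ii)] If $h$ does not $(1-\eps)\alpha$-split $P$, it is accepted with probability
at most $\xi$.
\end{itemize}

Draw $q$ members independently from $w$, and take an independent sketch for each draw.
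Let $\mathcal E$ be the event that some function is accepted by all $q$ sketches.
Whenever the members have a common $\alpha$-splitting hyperplane, we fix one before the
sketches are drawn. Then Lemma~\ref{Lem:Tuples} and (i) give
\[
 \Pr[\mathcal E]\geq\tfrac12p^{-q}(1-q\xi).
\]

For each $d$-element set $I\subset[q]$, let $L_I$ be the union of the sets $L(\cB)$ over
all collections $\cB$ of at most $d$ blocks from the sketches indexed by $I$. Then
$|L_I|\leq cm^d$ for a constant $c=c(d)\geq1$. If $\mathcal E$ occurs, apply
Lemma~\ref{Lem:Lex} to the collection of all $qm$ blocks. It shows that, for some $I$, a
member of $L_I$ is accepted by all the sketches.

Fix $I$ and condition on its sketches, which determine $L_I$. By (ii) and the definition
of $\gamma$, each of the other $q-d$ sketches accepts a given $h\in L_I$ with probability
at most $\gamma+\xi$, and they do so independently. Consequently,
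\begin{equation}\label{Eq:Frac}
 \tfrac12p^{-q}(1-q\xi)\leq\Pr[\mathcal E]\leq p^d\,cm^d\,(\gamma+\xi)^{q-d}.
\end{equation}
Choose $m=\lceil c'\eps^{-2}\ln(p/\eps)\rceil$, with $c'=c'(d)$ so large that
$\xi\leq(8c\,p^{2d+1}m^d)^{-1}$. In particular, $q\xi\leq1/2$. Since
$(q+d)/(q-d)\leq2d+1$, inequality \eqref{Eq:Frac} yields
\[
 \gamma+\xi\geq\big(4c\,p^{2d+1}m^{d/(q-d)}\big)^{-1}.
\]
As $\xi$ is at most half of the right-hand side, we get
$1/\gamma\leq8c\,p^{2d+1}m^{d/(q-d)}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Weak}]
Choose coordinates so that no hyperplane in the support of $\nu$ is parallel to the
$x_d$-axis. We regard $\nu$ as a measure on the $d$-dimensional affine space $E$ of
affine functions in which $x_d$ has coefficient $1$. Each point $x\in\reals^d$ determines
a hyperplane $x^*=\{h\in E\mid h(x)=0\}$ in $E$.

\medskip
\noindent{\bf The construction.}
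Put $\eta=1-2\alpha$. Apply Theorem~\ref{Thm:Partition} with
$r=O((\gamma\eta)^{-d})$, so that the simplices crossed by any hyperplane of $E$ carry
mass at most $\gamma\eta/2$. The \emph{walls} of $\Delta_j$ are its $d+1$ facets if
$\dim\Delta_j=d$; otherwise its only wall is $\Delta_j$ itself.

For $h\in\Delta_j$ and a sign $\sigma$, let $h^\sigma=h+\sigma c$, where $c\geq0$ is the
largest constant for which this function lies in $\Delta_j$. Then $h^\sigma$ lies in a
wall, and
\begin{equation}\label{Eq:Monotone}
 \{\sigma h\geq0\}\subseteq\{\sigma h^\sigma\geq0\}.
\end{equation}
Let $\nu_j^\sigma$ be the image of $\nu_j$ under $h\mapsto h^\sigma$, normalized to have
mass $1$.

Let $s=\tO((1/\eps)^{2-2/d})$, with $s\geq2$, be the bound of Theorem~\ref{Thm:Approx}
for $\frac{\eps}{2d+2}$-approximations when $\pi(n)=O(n^{d-1})$. For fixed $j$ and
$\sigma$, consider the ranges
\begin{equation}\label{Eq:Ranges}
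 \big\{h\in F\ \big|\ \mu_A(\{\sigma h\geq0\})\geq\theta\big\},
\end{equation}
where $F$ is a wall of $\Delta_j$, $A\subset\reals^d$ has between $1$ and $s$ points, and
$\theta\in\reals$. The trace of such a range on $n$ given functions $h$ is determined by
$F$, $|A|$, an integer threshold, and the signs of the numbers $h(a)$ for $a\in A$. These
numbers are affine functions of the at most $ds$ coordinates of $A$. By
Theorem~\ref{Thm:Signs} there are at most $O(s^2)\cdot(O(ns))^{ds}$ traces, so the
VC-dimension is $O(s\log s)$.

The set $Q$ consists of the vertices of all the simplices $\Delta_j$ and, for each $j$
and $\sigma$, a $\frac{\gamma}{2d+2}$-net for $\nu_j^\sigma$ with respect to the ranges
\eqref{Eq:Ranges}. By Theorem~\ref{Thm:Net},
$|Q|=O\big(r\cdot s\log s\cdot\gamma^{-1}\log(2/\gamma)\big)$, which is the asserted
bound.

\medskip
\noindent{\bf Finding a simplex with a heavy side.}
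Suppose that the set $S$ of $\alpha$-splitting hyperplanes of $P$ has
$\nu(S)\geq\gamma$. Call $j$ \emph{bad} if $x^*$ crosses $\Delta_j$ for more than
$\eta|P|$ points $x\in P$. Averaging over $x\in P$ shows that the measures $\nu_j$ with
bad $j$ have total mass at most $\gamma/2$. Hence some $j$ that is not bad satisfies
\begin{equation}\label{Eq:Dense}
 \nu_j(S)\geq\tfrac\gamma2\,\nu_j(\Delta_j).
\end{equation}
For at least $(1-\eta)|P|=2\alpha|P|$ points $x\in P$, the function $h\mapsto h(x)$ is
non-negative throughout $\Delta_j$ or non-positive throughout $\Delta_j$. So there is a
sign $\sigma$ such that
\[
 \mu_P(\{\sigma h\leq0\})\geq\alpha\qquad\text{for all }h\in\Delta_j.
\]
It now suffices to find $h\in Q\cap\Delta_j$ with
$\mu_P(\{\sigma h\geq0\})\geq(1-\eps)\alpha$.

\medskip
\noindent{\bf The other side.}
We may assume that $\mu_P(\{\sigma v\geq0\})<\alpha$ for every vertex $v$ of $\Delta_j$,
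since the vertices belong to $Q$. Let $P'$ be the set of points $x\in P$ with
$\sigma v(x)\geq0$ for some vertex $v$. Then $|P'|\leq(d+1)\alpha|P|$. Every
$h\in\Delta_j$ is a convex combination of the vertices, so
$P\cap\{\sigma h\geq0\}\subseteq P'$.

By \eqref{Eq:Monotone} and \eqref{Eq:Dense}, there is a wall $F$ for which the set
\[
 S_F=\{h\in F\mid\mu_P(\{\sigma h\geq0\})\geq\alpha\}
\]
has $\nu_j^\sigma$-measure at least $\frac{\gamma}{2d+2}$. In particular,
$P'\neq\emptyset$. Since $\dim F\leq d-1$, Theorem~\ref{Thm:Signs} shows that the
half-spaces $\{\sigma h\geq0\}$ with $h\in F$ have shatter function $O(n^{d-1})$. Let $A$
be an $\frac{\eps}{2d+2}$-approximation of $P'$ for these half-spaces, with $|A|\leq s$.
For every $h\in F$,
\[
 \left|\mu_P(\{\sigma h\geq0\})-\frac{|P'|}{|P|}\,\mu_A(\{\sigma h\geq0\})\right|
 \leq\frac{|P'|}{|P|}\cdot\frac{\eps}{2d+2}\leq\frac{\eps\alpha}2.
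\]
Take the range \eqref{Eq:Ranges} given by $F$, $A$ and
$\theta=(1-\eps/2)\alpha|P|/|P'|$. By the last inequality it contains $S_F$, and hence it
contains some $h\in Q$. The same inequality then gives
$\mu_P(\{\sigma h\geq0\})\geq(1-\eps)\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Hyper}]
Let $\alpha<1/2$, and put $\alpha'=(1-\eps/2)\alpha$. Lemmas~\ref{Lem:Frac}
and~\ref{Lem:LP} give a measure $\nu$ such that the $\alpha'$-splitting hyperplanes of
each member of $\cP$ have measure at least $\gamma$, where
$1/\gamma=\tO((1/\eps)^{2d/(q-d)})$. Apply Lemma~\ref{Lem:Weak} with $\alpha'$ and
$\eps/2$. Since $(1-\eps/2)\alpha'\geq(1-\eps)\alpha$ and
$\gamma^{-d-1}\log(2/\gamma)=\tO((1/\eps)^\kappa)$, this proves the second bound.

For $\alpha\leq1/4$ the second bound implies the first. For $\alpha>1/4$ the first bound
follows from Theorem~\ref{Thm:Flats} with $k=d-1$ and additive error $\eps/4$. The proof
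of that theorem, given next, does not use this section.
\end{proof}

\section{Proof of Theorem \ref{Thm:Flats}}\label{Sec:Flats}

For a finite set $A$, let $R(A)$ be the set of $k$-flats $\tau$ with
$\depth_A(\tau)\geq\alpha-\eps/2$. Where \cite{PR} uses quantifier elimination, we
describe these regions directly by signs of determinants.

\begin{lemma}\label{Lem:Complexity}
Let $s\geq2$, and consider the regions $R(A)$ with $|A|\leq s$.
\begin{itemize}
\item[(i)] For any $n$ of these regions, the $k$-flats realize $O((ns^{d-k})^D)$
different patterns of membership.
\item[(ii)] These regions form a range space of VC-dimension $O(s\log s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $k$-flat is a graph over one of the $\binom dk$ coordinate $k$-subspaces. In the
corresponding chart it has the form
$\tau=\{(x,y)\in\reals^k\times\reals^{d-k}\mid y=Mx+b\}$, with $(M,b)\in\reals^D$. For a
point $a=(x,y)$, put $\bar a=y-Mx-b$. Then
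\[
 |A|\cdot\depth_A(\tau)=\min_{u\in\reals^{d-k}\setminus\{0\}}
 |\{a\in A\mid u\cdot\bar a\geq0\}|.
\]
Append the standard basis of $\reals^{d-k}$ to the vectors $\bar a$. For a spanning
configuration of vectors, the signs of the maximal minors determine which sign vectors
are realized by linear functionals; that is, the chirotope determines the covectors
\cite[Chapter~3]{OM}. Therefore $\depth_A(\tau)$ is determined by $|A|$ and the signs of
at most $(s+d)^{d-k}$ determinants. Each of them has degree at most $d$ in $(M,b)$, and
degree at most $d$ in the coordinates of $A$.

For (i), apply Theorem~\ref{Thm:Signs} in each chart, with the variables $(M,b)$. For
(ii), fix $n$ flats and a chart for each, and take the coordinates of $A$ as the
variables. The regions have at most $s\cdot(O(ns^d))^{ds}$ traces on these flats, and
this number can reach $2^n$ only if $n=O(s\log s)$.
\end{proof}

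\begin{proof}[Proof of Theorem~\ref{Thm:Flats}]
Closed half-spaces have shatter function $O(n^d)$. By Theorem~\ref{Thm:Approx}, each
$P\in\cP$ has an $(\eps/2)$-approximation $A_P$ of size at most
$s=\tO((1/\eps)^{2-2/(d+1)})$. The region $R_P=R(A_P)$ contains every $\alpha$-splitting
$k$-flat of $P$, and each flat in $R_P$ $(\alpha-\eps)$-splits $P$. So it suffices to
pierce these regions.

Let $w$ be a probability distribution on $\cP$, and let $\gamma$ be the largest total
weight of members whose regions share a flat. We claim that
\begin{equation}\label{Eq:Gamma}
 1/\gamma\leq p^{O(1)}s^{(d-k)D/(q-D)}.
\end{equation}
We use the sampling argument of \cite{Mat04}. We may assume that $\gamma\leq p^{-2}$. The
regions are non-empty, so all weights are at most $\gamma$ and Lemma~\ref{Lem:Tuples}
applies. Draw $n=\lfloor1/\gamma\rfloor\geq q$ members independently from $w$. Call a
$q$-element set $J\subseteq[n]$ \emph{exact} if some flat lies in the regions of the
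draws in $J$ and in none of the others.

The regions indexed by a fixed $J$ share a flat with probability at least $p^{-q}/2$.
Given such a flat, all the other regions miss it with probability at least
$(1-\gamma)^n\geq1/4$. Comparing the expected number of exact sets with
Lemma~\ref{Lem:Complexity}(i), we obtain
\[
 \tfrac18\,p^{-q}(n/q)^q\leq\tfrac18\,p^{-q}\binom nq=O\big((ns^{d-k})^D\big).
\]
Hence $n^{q-D}=O(p^{2q}s^{(d-k)D})$. Since $q/(q-D)\leq D+1$, this proves
\eqref{Eq:Gamma}.

By Lemma~\ref{Lem:LP}, Theorem~\ref{Thm:Net} and Lemma~\ref{Lem:Complexity}(ii), the
regions can be pierced by $\tO\big(s^{1+(d-k)D/(q-D)}\big)$ flats. Substituting the bound
on $s$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{Thm:Lower}}\label{Sec:Lower}

In this section, \emph{subspace} means linear subspace. We first show that it is enough
to defeat each collection of subspaces separately, and that measures may be used in place
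of point sets.

\begin{lemma}\label{Lem:Adversary}
Let $1\leq k\leq d-1$ and $0<\beta\leq\alpha\leq1/2$. Let $V_1,\dots,V_N$ be
$k$-dimensional subspaces of $\reals^d$, and let $C$ be a positive integer with $qC<N$.
Suppose that for any $k$-dimensional subspaces $W_1,\dots,W_C$ there is a compactly
supported probability measure $\mu$ without atoms such that
\begin{itemize}
\item[(a)] $\depth_\mu(W_i)<\beta$ for every $i$, and
\item[(b)] $\depth_\mu(V_j)\geq\alpha$ for all but at most $C$ indices $j$.
\end{itemize}
Then there are arbitrarily large finite families of finite point sets in which every $q$
members are $\alpha$-split by a common $k$-flat, and which cannot be $\beta$-split by $C$
$k$-flats.
\end{lemma}

\begin{proof}
Call a finite subset of the closed unit ball \emph{admissible} if it is $\alpha$-split by
all but at most $C$ of the $V_j$. Since $qC<N$, any $q$ admissible sets are
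$\alpha$-split by a common $V_j$.

We claim that for any $C$ $k$-flats there is an admissible set that none of them
$\beta$-splits. Take the measure $\mu$ for a list $W_1,\dots,W_C$ that includes all the
given flats that pass through the origin. Let $\eta>0$. By the uniform law of large
numbers \cite{VC}, a large random sample from $\mu$ gives a set $X$ of $n\geq1/\eta$
distinct points with $|\mu_X(H)-\mu(H)|\leq\eta$ for all closed half-spaces $H$. On each
$V_j$ place $e=\lceil\eta n\rceil$ antipodal pairs $\{x,-x\}$ of further points, all
distinct. This is possible because $k\geq1$. Let $P$ be the resulting set of $n+2Ne$
points.

Suppose that $\depth_\mu(V_j)\geq\alpha$. A closed half-space whose boundary contains
$V_j$ holds at least one point of every pair, and both points of the pairs placed on
$V_j$. So it holds at least
\[
 (\alpha-\eta)n+Ne+e\geq\alpha n+Ne\geq\alpha|P|
\]
points of $P$. Also $\depth_P(W_i)\leq\depth_\mu(W_i)+(4N+1)\eta$, which is less than
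$\beta$ for all $i$ if $\eta$ is small enough. Now scale $P$ towards the origin. This
preserves the depth of every subspace. Eventually $P$ is admissible, and the given flats
that avoid the origin have depth $0$. This proves the claim.

Flats that miss the unit ball split no admissible set. The remaining $k$-flats form a
compact space $\mathcal G$. For a finite set $P$, the condition $\depth_P(\tau)<\beta$ is
open in $\tau$, because a closed half-space gains no points of $P$ under a sufficiently
small rigid motion. By the claim, the open sets
\[
 \{(\tau_1,\dots,\tau_C)\mid\depth_P(\tau_i)<\beta\text{ for all }i\},
 \qquad P\text{ admissible},
\]
cover $\mathcal G^C$. A finite subcover gives the required family. It can be enlarged at
will by adding further admissible sets, such as smaller copies of its members.
\end{proof}

The next lemma supplies the measures. It changes the masses of prescribed hemispheres and
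leaves the distant ones unchanged.

\begin{lemma}\label{Lem:Bumps}
There is $c_0=c_0(d)>0$ with the following property. Let $0<\rho\leq1$, and let
$U\subset\sph$ be a non-empty finite set with $|u+u'|\geq2\rho$ for all $u,u'\in U$. Let
$a>0$ and $|b|\leq c_0\,a\sqrt{\rho/|U|}$. Then there is a measure $\mu_0$ on $\sph$, of
total mass $2a$ and absolutely continuous with respect to $\omega$, such that
\[
 \mu_0(H_u)=\begin{cases}
 a+b&\text{if }u\in U,\\
 a&\text{if }\dist(u,U\cup-U)\geq\rho.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the convolution, in $\reals^d$, of the indicator function of the
$(\rho/2)$-neighborhood of $U$ with a standard mollifier of radius $\rho/4$. Then
$\chi=1$ on $U$, $\chi$ vanishes at distance at least $3\rho/4$ from $U$, and its
derivatives of order $j\leq2d$ are $O(\rho^{-j})$.

The function $g(u)=\chi(u)-\chi(-u)$ on $\sph$ is smooth and odd. It equals $1$ on $U$
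and vanishes at distance at least $\rho$ from $U\cup-U$, so its support has measure
$O(|U|\rho^{d-1})$. Writing $\Lambda$ for the spherical Laplacian, we get
\[
 \|g\|_2^2=O(|U|\rho^{d-1}),\qquad
 \|\Lambda^dg\|_2^2=O(\rho^{-4d}\cdot|U|\rho^{d-1}).
\]
Expand $g=\sum_{\ell\text{ odd}}g_\ell$ in spherical harmonics, and put
$\phi=\sum_{\ell\text{ odd}}g_\ell/t_\ell$. We have
$\Lambda g_\ell=-\ell(\ell+d-2)g_\ell$ and $\ell^d\leq\rho^{-d}+\rho^{3d}\ell^{4d}$.
Therefore Theorem~\ref{Thm:Hemi} gives
\[
 \|\phi\|_1^2\leq\|\phi\|_2^2=O\Big(\sum_\ell\ell^d\|g_\ell\|_2^2\Big)
 =O\big(\rho^{-d}\|g\|_2^2+\rho^{3d}\|\Lambda^dg\|_2^2\big)=O(|U|/\rho).
\]
The function $\phi$ is odd, and $T\phi=g$ everywhere because both sides are continuous.
For a suitable $c_0$ we have $\|b\phi\|_1\leq2a$. Let $\mu_0$ have the non-negative
density
\[
 b\phi+\big(|b\phi|+2a-\|b\phi\|_1\big).
\]
The term in parentheses is even and has integral $2a$. Hence $\mu_0$ has mass $2a$, and
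$\mu_0(H_u)=a+bg(u)$ for every $u$.
\end{proof}

The second term in the definition of $\lambda$ requires a special choice of the subspaces
$V_j$.

\begin{lemma}\label{Lem:Subspaces}
Let $d=k+2m$ with $k,m\geq1$. For every integer $n\geq1$ there are a family of $n^m$
$k$-dimensional subspaces of $\reals^d$ and a number $\rho_1=\Theta(n^{-2})$, at most
$1$, with the following property. For every $k$-dimensional subspace $W$ there is a unit
vector $u\perp W$ such that $\dist(u,V^\perp)\geq\rho_1$ for all but at most one member
$V$ of the family.
\end{lemma}

\begin{proof}
Let $Z=\{(i/n,i^2/n^2)\mid1\leq i\leq n\}$ and $Y=Z^m\subset\reals^{2m}$, and put
$\rho_0=1/(10mn^2)$. We first show that for every
$y'=(y'_1,\dots,y'_m)\in(\reals^2)^m$ there is a unit vector $w\in\reals^{2m}$ with
\begin{equation}\label{Eq:Gap}
 |w\cdot(y-y')|\geq\rho_0\qquad\text{for all but at most one }y\in Y.
\end{equation}

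Suppose that $\dist(y'_l,Z)>2\rho_0$ for some $l$. Take a uniformly random unit vector
$w$ in the $l$-th factor $\reals^2$. For $z\in Z$, the probability that
$|w\cdot(z-y'_l)|<\rho_0$ is at most $\rho_0/|z-y'_l|$. At most one point of $Z$ is at
distance less than $1/(2n)$ from $y'_l$. So these probabilities sum to at most
$1/2+2n^2\rho_0<1$, and some $w$ satisfies \eqref{Eq:Gap} with no exception.

Otherwise $|y'-y^0|\leq2\rho_0\sqrt m$ for some $y^0=((a_l,a_l^2))_{l\leq m}\in Y$. Put
$w_0=((-2a_l,1))_{l\leq m}$, so that $|w_0|\leq\sqrt{5m}$, and let $w=w_0/|w_0|$. Every
other point $y=((b_l,b_l^2))_{l\leq m}$ of $Y$ satisfies
$w_0\cdot(y-y^0)=\sum_l(b_l-a_l)^2\geq n^{-2}$. Hence
\[
 w\cdot(y-y')\geq\frac{10m\rho_0}{\sqrt{5m}}-2\rho_0\sqrt m\geq\rho_0,
\]
which completes the proof of \eqref{Eq:Gap}.

Our family consists of the subspaces $V_y=\{(x,x_1y)\mid x\in\reals^k\}$ for $y\in Y$.
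Put $B=\sqrt{1+2m}$ and $\rho_1=\rho_0/(3B^2)$. The family is finite and the sphere is
compact, so the subspaces $W$ that satisfy the conclusion form a closed set. It is
therefore enough to treat the dense set of graphs $W=\{(x,Mx)\mid x\in\reals^k\}$.

Let $w$ satisfy \eqref{Eq:Gap} for $y'=Me_1$. The vector $u_0=(-M^{\mathsf T}w,w)$ is
orthogonal to $W$, and we take $u=u_0/|u_0|$. For every unit vector $x\in\reals^k$, the
vector $(x,x_1y)\in V_y$ has length at most $B$, so
\[
 \dist(u,V_y^\perp)\geq\frac{|x_1(w\cdot y)-(M^{\mathsf T}w)\cdot x|}{B\,|u_0|}.
\]
If $|M^{\mathsf T}w|\leq2B$, take $x=e_1$. The numerator is $|w\cdot(y-y')|$ and
$|u_0|\leq3B$, so the distance is at least $\rho_1$ for all but at most one $y$. If
$|M^{\mathsf T}w|>2B$, take $x$ parallel to $M^{\mathsf T}w$. The numerator is at least
$|M^{\mathsf T}w|-B\geq|M^{\mathsf T}w|/2\geq|u_0|/3$, so the distance is at least
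$1/(3B)\geq\rho_1$ for every $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
We may assume that $\eps$ is smaller than a constant depending on $d$, and in particular
that $\eps\leq1/4$, since at least one flat is always needed.

An example for $k$-flats in $\reals^{d'}$, with $k<d'\leq d$, is also an example in
$\reals^d\supseteq\reals^{d'}$. Indeed, the flats of $\reals^{d'}$ keep their depth, and
the depth of a $k$-flat of $\reals^d$ is at most that of any $k$-flat of $\reals^{d'}$
containing its orthogonal projection. So it suffices to obtain the exponent
$2-\frac2{k+1}$ when $d=k+1$, and the exponent $2-\frac{10}{2m+5}$ when $d=k+2m$ with
$m\geq1$. The latter is used with $m=\lfloor(d-k)/2\rfloor$, for which
$2m+5\geq d-k+4$. (When $d-k=1$, the second term in $\lambda$ is $0$.)

In each case we specify $N$ subspaces and verify the hypothesis of
Lemma~\ref{Lem:Adversary} with $\beta=(1-\eps)\alpha$ and $C=\lceil N/q\rceil-1$. This
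shows that at least $N/q$ flats are needed. If $C=0$ there is nothing to prove.

\medskip
\noindent{\bf The case $d=k+1$.}
For $0<\rho\leq1/2$, choose $N=\Theta(\rho^{-(d-1)})$ unit vectors $v_1,\dots,v_N$ whose
last coordinates are at least $1/2$ and whose pairwise distances are at least $2\rho$.
Then all $2N$ vectors $\pm v_j$ are at least $2\rho$ apart. Since
$\sqrt{\rho/N}=\Theta(\rho^{d/2})$, we can take $\rho=\Theta(\eps^{2/d})$ so that
$4\eps\leq c_0\sqrt{\rho/N}$. This gives $N=\Theta((1/\eps)^{2-2/d})$. Put
$V_j=v_j^\perp$.

Let $W_i=u_i^\perp$, for unit vectors $u_1,\dots,u_C$. Each $u_i$ is at distance less
than $\rho$ from at most one of the vectors $\pm v_j$. Discard these indices $j$, and let
$U$ consist of the remaining vectors $v_j$, of which there are at least $N-C$. Apply
Lemma~\ref{Lem:Bumps} with
\[
 a=(1-2\eps)\alpha\geq\alpha/2,\qquad b=2\eps\alpha.
\]
To obtain $\mu$, add to $\mu_0$ a mass of $1-2a$, spread uniformly over a small ball that
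lies within distance $1/4$ of $-e_d$ and misses all the $W_i$.

For each $i$, one of the half-spaces $H_{u_i},H_{-u_i}$ misses the ball, and so has
measure $a<\beta$. This gives (a). For $v_j\in U$, the half-space $H_{v_j}$ misses the
ball and has measure $a+b=\alpha$. The opposite half-space has measure at least
$1-\alpha\geq\alpha$. This gives (b).

\medskip
\noindent{\bf The case $d=k+2m$.}
Take the $N=n^m$ subspaces of Lemma~\ref{Lem:Subspaces}, with $n$ chosen below, and let
$W_1,\dots,W_C$ be given. A uniformly random unit vector is within distance $\delta$ of
$W_i$ with probability $O(\delta^{2m})$. As $C<n^m$, for a suitable
$\delta=\Theta(n^{-1/2})$, at most $1$ and independent of the $W_i$, there is a unit
vector $z$ at distance at least $\delta$ from every $W_i$. Let $z_i$ be the normalized
orthogonal projection of $z$ onto $W_i^\perp$, so that $z_i\cdot z\geq\delta$.

Let $u_i\perp W_i$ be given by Lemma~\ref{Lem:Subspaces}, with its sign chosen so that
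$u_i\cdot z\leq0$. Discard the at most $C$ exceptional subspaces. Put
\[
 u'_i=\frac{u_i-\rho_1z_i/2}{|u_i-\rho_1z_i/2|}\in W_i^\perp,\qquad
 \rho=\frac{\rho_1\delta}4=\Theta(n^{-5/2}).
\]
The denominator of $u_i'$ lies between $1/2$ and $2$. Hence $u'_i\cdot z\leq-\rho$, and
$\dist(u'_i,V^\perp)\geq\rho_1/4\geq\rho$ for every remaining subspace $V$. The first
inequality also gives $|u'_i+u'_j|\geq2\rho$ for all $i,j$.

Since $\sqrt{\rho/N}=\Theta(n^{-(2m+5)/4})$, we can take
$n=\Theta((1/\eps)^{4/(2m+5)})$ so that $2\eps\leq c_0\sqrt{\rho/N}$. This gives
$N=\Theta((1/\eps)^{2-10/(2m+5)})$. Apply Lemma~\ref{Lem:Bumps} to
$U=\{u'_1,\dots,u'_C\}$ with
\[
 a=\alpha,\qquad b=-2\eps\alpha.
\]
To obtain $\mu$, add a mass of $1-2\alpha$, spread uniformly over the ball of radius
$\rho/2$ around $z$.

The half-space $H_{u'_i}$ contains $W_i$ and misses this ball, so its measure is
$(1-2\eps)\alpha<\beta$. This gives (a). If $V$ is a remaining subspace, then every unit
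vector $u\perp V$ is at distance at least $\rho$ from $U\cup-U$. Hence
$\mu(H_u)\geq\mu_0(H_u)=\alpha$, which gives (b).
\end{proof}

\section{Concluding Remarks}\label{Sec:Conclude}

\noindent{\bf The threshold for $q$.}
For points and hyperplanes, the standard examples show that $q\geq d+1$ is necessary. The
threshold $D+1$ in Theorems~\ref{Thm:PR2} and~\ref{Thm:Flats} is also sharp for the
intermediate dimensions, even if an arbitrary loss is allowed.

\begin{proposition}
Let $0\leq k\leq d-1$, $0<\alpha<1/2$ and $n>D$. There are $n$ finite sets in $\reals^d$
such that every $D$ of them are $\alpha$-split by a common $k$-flat, but no $k$-flat has
positive depth with respect to $D+1$ of them.
\end{proposition}

\begin{proof}
Choose generic $x_i\in\reals^k$, $w_i\in\reals^{d-k}$ and $c_i\in\reals$, and put
$L_i=\{(x_i,y)\mid w_i\cdot y=c_i\}$ for $1\leq i\leq n$. The flat $y=Mx+b$ meets $L_i$
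exactly when $w_i\cdot(Mx_i+b)=c_i$. This is a linear equation in $(M,b)\in\reals^D$ with
coefficient vector $w_i\otimes(x_i,1)$. Vectors of this form span $\reals^D$. By
genericity, any $D$ of the equations have a unique solution, and no $D+1$ have a
solution. A $k$-flat that is not such a graph projects onto a proper flat of $\reals^k$,
and so meets at most $k$ of the $L_i$.

The solutions of the $D$-tuples of equations meet $L_i$ in finitely many points. Let
$P_i$ consist of the points of a full-rank lattice of $L_i$ inside a sufficiently large
ball. Since $\alpha<1/2$, each of the finitely many points has depth at least $\alpha$
with respect to $P_i$, and so does every flat through it. Conversely, a flat of positive
depth meets the convex hull of $P_i$, and hence meets $L_i$.
\end{proof}

\noindent{\bf Relative loss for intermediate dimensions.}
Theorem~\ref{Thm:Hyper} has no analogue for $1\leq k\leq d-2$. By \cite{AKMM}, there are
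finite families of convex sets in which every $q$ members have a $k$-flat transversal,
while arbitrarily many $k$-flats are needed to meet all the members. Fix a transversal
for each $q$-tuple. Replace each convex set by a finite subset $P_i$ that has a point on
the transversal of every tuple containing it, and let
$\alpha=1/(2\max_i|P_i|)$. The new family has the $(q,q,\alpha)$-property, and flats that
split it in any positive proportion meet all the original sets.

\medskip
\noindent{\bf Open problems.}
Our bounds leave three gaps. First, we do not know the optimal exponent for any fixed
$q$. For hyperplanes with $q=d+1$ we only place it between $2-2/d$ and $O(d^2)$. Second,
for bisecting hyperplanes ($\alpha=1/2$) and large $q$, our bounds on the exponent tend
to $2-\frac2d$ and $2-\frac2{d+1}$. The proof of Lemma~\ref{Lem:Weak} needs a side that
stays heavy throughout a simplex, and so it does not cover this case. Third, the limiting
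exponent is undetermined for $1\leq k\leq d-2$. For lines in $\reals^3$ it lies between
$1$ and $3/2$.

\end{document}
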